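\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bdy}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Geometrically finite limits of knot complements]{Classifying the geometrically finite limits of knot complements}
\author{Claude}
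\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Purcell and Souto proved that a tame, one-ended hyperbolic 3-manifold embedded in the 3-sphere is a geometric limit of hyperbolic knot complements, and that a manifold with two convex cocompact ends never is. We give a necessary and sufficient condition for a geometrically finite manifold, with any number of ends and cusps, to be such a limit. The condition is topological. Its main requirement is that each infinite volume end not containing the knot carry a rank one cusp whose core curve bounds a disc in a specified part of the 3-sphere. As a consequence, a hyperbolic structure on the product of a closed surface with a line is a limit of knot complements exactly when it is not quasi-Fuchsian.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

In this paper, we determine which geometrically finite hyperbolic 3-manifolds are geometric limits of hyperbolic knot complements in $S^3$. Purcell and Souto began the study of these limits in order to understand what distinguishes the geometry of a knot complement from that of other hyperbolic manifolds~\cite{PS}. They showed that every tame, one-ended hyperbolic manifold that embeds in $S^3$ is a limit. They also found limits with several ends, and proved that no limit has two convex cocompact ends. Kent and Souto then found compact submanifolds of $S^3$ whose interiors are hyperbolic but are not even homeomorphic to a limit~\cite{KS}. More recently, Fuchs, Purcell and Stewart used circle packings to construct explicit knots converging to a one-ended geometrically finite manifold, with the knots lying in its double~\cite{FPSt}. These results leave open what happens in general when there is more than one end.

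The difficulty is that the knot can occupy only one end. Each of the others must be approximated by a compact piece of $S^3$. We show that a geometrically finite end can be approximated in this way when one of its rank one cusps encircles a handle that is free to be knotted. We also show that this is the only way it can happen.

Throughout, manifolds are orientable and Kleinian groups are torsion-free and non-elementary. A geometrically finite manifold $M$ is the interior of a compact manifold $\ol M$. The tori in $\bdy\ol M$ correspond to the rank two cusps. We call the other boundary components \emph{large}. The rank one cusps correspond to disjoint simple closed curves on the large components, which we call \emph{cusp curves}. When $\ol M$ is embedded in $S^3$, each component $S$ of $\bdy \ol M$ bounds a compact region $X_S$ on the side away from $M$.

\begin{definition}\label{Def:Admissible}
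Let $\calE$ be a set of components of $\bdy\ol M$. An embedding $\ol M\to S^3$ is \emph{$\calE$-admissible} if the following hold.
\begin{enumerate}
\item The region $X_T$ is a solid torus for each torus $T\subset\bdy\ol M$.
\item The large components not in $\calE$ can be listed as $S_1,\dots,S_k$ so that, for each $j$, some cusp curve on $S_j$ bounds a properly embedded disc in
\[ S^3-\interior\bigl(X_{S_j}\cup X_{S_{j+1}}\cup\dots\cup X_{S_k}\bigr). \]
\end{enumerate}
\end{definition}

The set $\calE$ records the ends that will contain the knot or link. Our main result is the following.

\begin{theorem}\label{Thm:Main}
A geometrically finite hyperbolic 3-manifold $M$ is a geometric limit of hyperbolic knot complements in $S^3$ if and only if the following holds for some set $\calE$ consisting of one component of $\bdy \ol M$.
\begin{itemize}
\item[$(*)$] There is a sequence of $\calE$-admissible embeddings $\ol M\to S^3$ such that, on each torus $T\notin\calE$, the meridians of the solid tori $X_T$ are pairwise distinct slopes.
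\end{itemize}
More generally, $M$ is a geometric limit of complements of hyperbolic links in $S^3$ with at most $n$ components if and only if $(*)$ holds for some $\calE$ with $1\le|\calE|\le n$.
\end{theorem}

If $M$ has no rank two cusps, then $(*)$ asks only for a single admissible embedding. If in addition $M$ has two ends, it is a limit of knot complements exactly when $\ol M$ embeds in $S^3$ so that a cusp curve, on one boundary component $S$, bounds a disc on the side of $S$ containing $M$. In every case, the condition makes no reference to the conformal boundary.

\begin{corollary}\label{Cor:QC}
If a geometrically finite manifold is a geometric limit of hyperbolic knot complements in $S^3$, then so is each of its quasiconformal deformations.
\end{corollary}

For surface groups we can remove the hypothesis of geometric finiteness. Purcell and Souto excluded quasi-Fuchsian manifolds and realised those with a degenerate end. Theorem~\ref{Thm:Main} settles the remaining cases.

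\begin{corollary}\label{Cor:Surface}
Let $S$ be a closed surface of genus at least two. A hyperbolic manifold homeomorphic to $S\times\RR$ is a geometric limit of hyperbolic knot complements in $S^3$ if and only if it is not quasi-Fuchsian.
\end{corollary}

Thus a single cusp can remove the obstruction of Purcell and Souto. In general, however, the position of the cusps matters.

\begin{corollary}\label{Cor:Examples}
There are geometrically finite limits of hyperbolic knot complements in $S^3$ with arbitrarily many infinite volume ends. There is also a two-ended geometrically finite manifold that embeds in $S^3$, has a rank one cusp in each end, and is not such a limit.
\end{corollary}

We do not classify the limits with degenerate ends beyond Corollary~\ref{Cor:Surface}.

We prove that $(*)$ is sufficient in Section~\ref{Sec:Construction}. The first step is to approximate $M$ by manifolds bounded by totally geodesic thrice-punctured spheres. Purcell and Souto did this for one end~\cite{PS}. With several ends we must avoid joining one end to another, so we cannot double $M$. Instead we stack scooped manifolds, as defined in~\cite{FPSt}, on each end separately. The second step knots the handles dual to the discs of Definition~\ref{Def:Admissible}. In Section~\ref{Sec:Discs} we prove that $(*)$ is necessary, by extending the area arguments of Lackenby~\cite{Lackenby} and of Purcell and Souto to ends with cusps. The corollaries are proved in Section~\ref{Sec:Consequences}.

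\section{Background}\label{Sec:Background}

This section collects the results on Kleinian groups and circle packings that we use. General references are \cite{Kapovich} and \cite{MardenBook}.

\subsection{Kleinian groups and pared manifolds}\label{Sec:Pared}

For a Kleinian group $\Gamma$ we write $\Lambda$ for the limit set, $\Omega$ for the domain of discontinuity, and $CH(\Lambda)$ for the convex hull of $\Lambda$. Suppose $M=\HH^3/\Gamma$ is geometrically finite. Its \emph{pared manifold} is $\ol M$, together with its tori and cusp curves. If $\Omega\neq\varnothing$, then $\Lambda$ has measure zero~\cite{Ahlfors}. If the convex core has nonempty interior, its boundary is intrinsically a hyperbolic surface of finite area. When a rank one cusp is generated by $z\mapsto z+1$, the limit set lies in a smallest horizontal strip, and above height $1/2$ the convex hull is the vertical slab over this strip.

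\begin{definition}
A \emph{block} is a complete hyperbolic 3-manifold $N$ of finite volume with totally geodesic boundary. It is \emph{rigid} if every boundary component is a thrice-punctured sphere. We write $\ol N$ for the pared manifold obtained by truncating its cusps.
\end{definition}

A compact 3-manifold is \emph{excellent} if it is irreducible, has incompressible boundary, and contains no essential torus or annulus. We need two cases of Thurston's theorem that acylindrical pared manifolds are realised by blocks; see \cite{Kapovich,McMullen}.

\begin{theorem}[Thurston]\label{Thm:Thurston}
Each of the following is the pared manifold of a block.
\begin{enumerate}
\item An excellent manifold with a large boundary component, together with a pants decomposition of its large boundary components.
\item The pared manifold of a block, with a pants decomposition of one geodesic boundary component added to its cusp curves.
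\end{enumerate}
\end{theorem}

\begin{theorem}[Myers \cite{Myers}]\label{Thm:Myers}
In a compact connected 3-manifold with no sphere boundary components, every knot or properly embedded arc is homotopic, fixing endpoints, to one with excellent exterior.
\end{theorem}

Rigid blocks can be glued along their boundaries without changing their geometry, because every homeomorphism of thrice-punctured spheres is isotopic to an isometry. The result is complete, since cusp cross-sections of a common small circumference match up.

\subsection{Deformations and the skinning map}

\begin{theorem}[Marden \cite{Marden}]\label{Thm:Marden}
Let $\Gamma$ be geometrically finite. Let $\rho_i\colon\Gamma\to\mathrm{PSL}(2,\CC)$ be homomorphisms that converge to the inclusion and take parabolics to parabolics. For large $i$, they are induced by quasiconformal homeomorphisms of the sphere that converge to the identity, with dilatation tending to one.
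\end{theorem}

The quasiconformal deformations of the group of a block $N$ are parametrised by their conformal boundaries $x\in\calT(\bdy N)$. Here the Teichm\"uller space of a disconnected surface carries the maximum of the Teichm\"uller metrics of its components. Each boundary subgroup is quasi-Fuchsian, so it determines a second conformal structure on its surface. Identifying surfaces with their mirror images, we obtain the \emph{skinning map} $\sigma_N\colon\calT(\bdy N)\to\calT(\bdy N)$. It fixes the structure of the geodesic boundary of $N$.

\begin{theorem}[McMullen \cite{McMullen}]\label{Thm:Skinning}
For each block $N$ there is $\kappa_N<1$ such that $\sigma_N$ is $\kappa_N$-Lipschitz.
\end{theorem}

We recall how this solves gluing problems~\cite{Kapovich,McMullen}. Pair some boundary components of finitely many blocks $N_a$ by orientation-reversing homeomorphisms, leaving only thrice-punctured spheres unpaired. By Theorem~\ref{Thm:Skinning} there are unique points $x_a\in\calT(\bdy N_a)$ such that
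\begin{equation}\label{Eq:Gluing}
x_a \text{ and } \sigma_{N_b}(x_b) \text{ agree wherever $N_a$ is glued to $N_b$.}
\end{equation}
Maskit's combination theorems then make the glued manifold a rigid block, with group $G$ say. The subgroup $\Gamma_a<G$ corresponding to $N_a$ has conformal boundary $x_a$. Moreover, if $g\in G-\Gamma_a$, then $g\Lambda(\Gamma_a)$ lies in the closure of a single component of $\Omega(\Gamma_a)$.

\subsection{Geometric convergence}\label{Sec:Convergence}

Hyperbolic manifolds $M_i$ \emph{converge geometrically} to $M$ if, for every compact $B\subset M$ and $\epsilon>0$, there is a $(1+\epsilon)$-bilipschitz embedding $B\to M_i$ for all large $i$. Equivalently, suitable conjugates $\Gamma_i$ of their groups converge to the group $\Gamma$ of $M$ in the Chabauty topology. A geometric limit of limits of knot complements is again such a limit.

When $\Gamma$ is finitely generated, the embeddings induce homomorphisms $\rho_i\colon\Gamma\to\Gamma_i$ converging to the inclusion. Any bounded sequence $g_i\in\Gamma_i$ eventually lies in $\rho_i(\Gamma)$. Indeed, if a subsequence converges to $\gamma\in\Gamma$, then $g_i\rho_i(\gamma)^{-1}$ converges to the identity, and so is eventually trivial.

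The \emph{normalised length} of a slope is its length on a cusp torus scaled to have area one. A tuple of slopes with normalised lengths $L_a$ has \emph{total normalised length} $(\sum L_a^{-2})^{-1/2}$. The next theorem is due to Hodgson and Kerckhoff~\cite{HK} and Brock and Bromberg~\cite{BB}. Futer, Purcell and Schleimer give explicit constants~\cite{FPS}.

\begin{theorem}[Drilling and filling]\label{Thm:Drill}
For all $\epsilon,\delta>0$ there are $\ell_0,L_0>0$ with the following property. Let $N$ be a finite volume hyperbolic 3-manifold. Obtain $N'$ either by removing a geodesic link of total length less than $\ell_0$, or by Dehn filling some cusps along slopes of total normalised length greater than $L_0$. Then $N'$ has a complete hyperbolic metric for which the inclusion of the $\delta$-thick part of $N$ is $(1+\epsilon)$-bilipschitz.
\end{theorem}

\subsection{Circle packings}

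In this subsection, $\Gamma$ is either a geometrically finite Kleinian group with $\Omega\ne\varnothing$, or the group generated by a Fuchsian group of finite coarea and the reflection in its limit circle. In both cases $\Gamma$ acts freely on $\Omega$, with quotient of finite type.

\begin{definition}
A \emph{packing} for $\Gamma$ is an invariant family of closed round discs in $\Omega$, with disjoint interiors and finitely many orbits, such that each complementary component in $\Omega$ is one of the following.
\begin{enumerate}
\item A curvilinear triangle.
\item A \emph{cusp interstice}: up to a M\"obius transformation, the region above the row of discs $|z-m|\le 1/2$, $m\in\ZZ$, with stabiliser generated by $z\mapsto z+1$.
\end{enumerate}
To \emph{cap} the packing is to add the disc $\operatorname{Im}z\ge1/2$ to each cusp interstice, so that only triangles remain. The discs of a packing, capped or not, are called \emph{white}. Each interstice lies in a \emph{black} disc, whose boundary passes through the points of tangency around that interstice.
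\end{definition}

The following is a version of a theorem of Brooks~\cite{Brooks}. We include a proof because we need the particular configuration at the cusps.

\begin{lemma}\label{Lem:Packing}
There are quasiconformal homeomorphisms $\phi_j$ of the sphere, converging uniformly to the identity, such that $\Gamma_j=\phi_j\Gamma\phi_j^{-1}$ is a group of isometries of $\HH^3$ admitting a packing. The largest spherical diameter of a white or black disc tends to zero, whether or not the packings are capped.
\end{lemma}

\begin{proof}
Normalise so that $\infty\in\Lambda$. Let $U\subset \CC$ be an open fundamental domain for the action on $\Omega$, whose translates have full measure in the sphere. Take the discs of the regular hexagonal packing of radius $1/j$ that lie in $U\cap\{|z|<j\}$, together with their translates. Near each puncture of $\Omega/\Gamma$, add a row of discs bounding a cusp interstice, far enough out to miss the discs already chosen. Add chains of discs to cut what remains of $\Omega/\Gamma$ into polygons. Finally, add finitely many more so that each polygon is a triangle or a quadrilateral, as in \cite{Brooks,FPSt}.

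We first attach a number to a quadrilateral. Label its discs $D_1,\dots,D_4$ cyclically so that the extremal distance $m$ in the quadrilateral between $D_1$ and $D_3$ is at least $1$. Suppose $D_2$ and $D_4$ are disjoint, and normalise the region between them to be $1<|z|<e^w$. A disc in this annulus tangent to both sides subtends an angle $\omega$, where $\sin(\omega/2)=\tanh(w/2)$. Let $\theta$ be the angle between the centres of $D_1$ and $D_3$, measured across the quadrilateral, and put $\nu=\theta/\omega$. If $\nu$ is an integer, then inserting $\nu-1$ discs divides the quadrilateral into triangles.

Comparison with annular sectors gives $(\theta-\omega)/w\le m\le\theta/w$. In particular $w\le2\pi$, and in this range $\omega\le w\le3\omega$. Therefore
\begin{equation}\label{Eq:Modulus}
m\le\nu\le1+3m\le4m .
\end{equation}
If $D_2$ and $D_4$ are tangent, use a strip of width $w$ in place of the annulus, and distances in place of angles. Then $\omega=w$, and the same conclusions hold.

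Let $m_1,\dots,m_r$ be the moduli of the quadrilaterals modulo $\Gamma$, and let $s\in[1,5]^r$. Map the $a$-th quadrilateral conformally to a rectangle, and pull back the Beltrami coefficient of the affine stretch that changes its modulus to $s_am_a$. Consider the group generated by $\Gamma$ and the reflections in all the circles. The translates of the $r$ quadrilaterals under this group are disjoint. So the coefficient extends invariantly to their union, and by zero elsewhere.

The solution $\phi_s$ of the Beltrami equation fixing $0,1,\infty$ is $5$-quasiconformal and depends continuously on $s$. It conjugates the enlarged group to a group of isometries, and hence takes our discs to round discs. The image of the $a$-th quadrilateral has modulus $s_am_a$, and its number $\nu_a(s)$ is continuous in $s$. Choose integers $n_a\in[4m_a,5m_a]$. By \eqref{Eq:Modulus}, we have $\nu_a\le n_a$ when $s_a=1$, and $\nu_a\ge n_a$ when $s_a=5$. The Poincar\'e--Miranda theorem gives $s$ with $\nu_a(s)=n_a$ for all $a$. Put $\phi_j=\phi_s$. Filling in the quadrilaterals gives a packing for $\Gamma_j$.

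The maps $\phi_j$ form a normal family; let $\phi$ be a limit. Each hexagonal disc in a fixed compact subset of $U$ is surrounded by more and more generations of hexagonal discs. By the hexagonal packing lemma of Rodin and Sullivan~\cite{RS}, the ratios of the radii of adjacent image discs tend to one there. So the piecewise affine maps taking centres to centres have dilatation tending to one. These maps also converge to $\phi$, and thus $\phi$ is conformal on $U$. By equivariance it is conformal almost everywhere, so it is the identity.

Finally, every open set in the sphere contains the image of a translated hexagonal disc for all large $j$. No white or black disc contains a white disc in its interior. Hence the diameters tend to zero.
\end{proof}

Since $\phi_j$ converges uniformly to the identity, $\Gamma_j$ converges to $\Gamma$ both algebraically and in the Chabauty topology.

\section{Construction}\label{Sec:Construction}

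Here we show that condition $(*)$ is sufficient.

\subsection{Scooped manifolds}

Given a packing for a geometrically finite group $\Gamma$, capped or not, remove from $\HH^3$ the open half-spaces over all white and black discs. Following~\cite{FPSt}, we call the quotient of the remainder by $\Gamma$ the \emph{scooped manifold}.

\begin{lemma}\label{Lem:Scooped}
The scooped manifold has the following properties.
\begin{enumerate}
\item Its faces are white or black. Faces of one colour are disjoint, and faces of different colours meet at right angles.
\item White faces are ideal polygons and black faces are ideal triangles, except that a cap or an uncapped cusp interstice gives a once-punctured ideal monogon.
\item Each ideal vertex has a rectangular cross-section, with opposite sides of the same colour.
\item It has finite volume, and truncating its ideal vertices and cusps gives the pared manifold of $\HH^3/\Gamma$.
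\end{enumerate}
\end{lemma}

\begin{proof}
A black disc consists of its interstice and one lens in each adjacent white disc. The lens is cut off by the orthogonal circle through two consecutive points of tangency. So the black discs have disjoint interiors, and each overlaps only the adjacent white discs. This gives (1) and (2). Sending a point of tangency to infinity gives (3).

The open white and black discs cover $\Omega$ apart from the points of tangency. Since $\Gamma$ is geometrically finite, the scooped manifold is therefore compact away from its ideal vertices and the cusps of $\Gamma$. In a rank one cusp it lies between two vertical planes, so its volume is finite. It is convex in $\HH^3/\Gamma$, so the nearest point retraction gives a product structure on its complement. This proves (4).
\end{proof}

\begin{definition}
A block $N$ is a \emph{handle extension} of a geometrically finite manifold $M$ if the following hold. The manifold $\ol N$ is obtained from $\ol M$ by successively attaching 1-handles, each with both feet on one large boundary component and away from the cusp curves of $M$. Every cusp curve of $M$ is a cusp curve of $N$.
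\end{definition}

The boundary components of $\ol N$ then correspond bijectively to those of $\ol M$, and we use the same names for them.

\begin{lemma}\label{Lem:Block}
Let $M$ be geometrically finite of infinite volume, let $B\subset M$ be compact, and let $\epsilon>0$. There is a handle extension $N$ of $M$, with no closed geodesic boundary component, and a $(1+\epsilon)$-bilipschitz embedding $B\to\interior N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem:Packing} and cap the packings. The manifolds $\HH^3/\Gamma_j$ have the same pared manifold as $M$ and converge geometrically to it. The scooped half-spaces eventually miss any compact subset of $\HH^3$. So for large $j$, the set $B$ has a $(1+\epsilon)$-bilipschitz embedding in the interior of the scooped manifold.

The nerve of the capped packing triangulates each component of the conformal boundary, with its punctures filled in. Each component therefore has an even number of black triangles. Pair these within each component, and glue each pair by an orientation-reversing isometry. Topologically this attaches 1-handles of the required kind.

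The right angles add in pairs, so the white faces form a totally geodesic boundary. Each component of this boundary has a cusp, coming from an ideal vertex. Choose the cross-sections of all ideal vertices so that their black sides have a common small length. They glue to Euclidean annuli, so the result $N$ is complete. The cusps of $M$ are untouched.
\end{proof}

\begin{lemma}\label{Lem:Layer}
Let $\Sigma$ be a connected, noncompact hyperbolic surface of finite area, with truncation $\ol\Sigma$. Arbitrarily near $\Sigma$ in Teichm\"uller space there is a surface $\Sigma'$ for which a block $Q$ as follows exists.
\begin{enumerate}
\item The boundary of $Q$ consists of an \emph{inner} and an \emph{outer} copy of $\Sigma'$, exchanged by a reflection, together with thrice-punctured spheres. Every cusp of $Q$ meets one of these spheres.
\item The manifold $\ol Q$ is obtained from a collar $\ol\Sigma\times[0,1]$ on the inner copy $\ol\Sigma\times\{0\}$ by attaching a handlebody along discs in the interior of $\ol\Sigma\times\{1\}$.
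\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem:Packing} to the Fuchsian group of $\Sigma$ extended by reflection. This gives a nearby surface $\Sigma'$ whose Fuchsian group has a packing, which we do not cap. The geodesic surface $\Sigma'$ divides the scooped manifold of this Fuchsian group in half. Let $Q$ be the double of one half along its white faces.

Each black triangle doubles to a thrice-punctured sphere, and so does each black once-punctured monogon. The rectangles at ideal vertices double to annuli joining these spheres. Each cusp of $\Sigma'$ runs to a black monogon. This proves (1). After truncation each half is $\ol\Sigma\times[0,1]$, which is a handlebody because $\ol\Sigma$ has boundary. The white faces are discs, which proves (2).
\end{proof}

\subsection{Building rigid blocks}

We now stack many copies of $Q$ on the boundary of $N$, and pinch the last surface. Pinching is a large deformation, but its effect decays down the stack. Long chains of blocks are used in a similar spirit by Fujii and Soma~\cite{FS}.

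\begin{proposition}\label{Prop:Rigid}
Let $M$ be geometrically finite, let $B\subset M$ be compact, and let $\epsilon>0$. There is a rigid block $W$ that is a handle extension of $M$, and a $(1+\epsilon)$-bilipschitz embedding $B\to\interior W$.
\end{proposition}

\begin{proof}
If $M$ has finite volume, take $W=M$. Otherwise fix a block $N$ from Lemma~\ref{Lem:Block}. It is enough to embed a given compact subset of $\interior N$ in a suitable $W$, with arbitrarily small distortion.

Let $\Sigma=\bdy N$ and $\eta>0$. Apply Lemma~\ref{Lem:Layer} to each component of $\Sigma$. We obtain $\Sigma'$ within distance $\eta$ of $\Sigma$, and a disjoint union of blocks $Q$. Let $\kappa<1$ be a Lipschitz constant for $\sigma_Q$. Let $Q^*$ be the union of blocks given by Theorem~\ref{Thm:Thurston}(2), using a pants decomposition of the outer copy of $\Sigma'$. For $L\ge2$, take copies $Q_1,\dots,Q_L$ of $Q$ and form
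\[ W=N\cup Q_1\cup\dots\cup Q_L\cup Q^* . \]
Here the inner surface of each layer is glued to the preceding outer surface, or to $\bdy N$, by the identity marking. Only thrice-punctured spheres remain unglued, so $W$ is a rigid block. By Lemma~\ref{Lem:Layer}, adding a component of a layer attaches 1-handles to one boundary component and closes up no cusp. Thus $W$ is a handle extension of $M$.

Let $x_0,x_1,\dots,x_L,x_*$ solve \eqref{Eq:Gluing}. Let $d_0$ be the distance from $x_0$ to $\Sigma$. For $1\le l\le L$, let $d_l$ be the distance from $x_l$ to $(\Sigma',\Sigma')$. Put $D=d(\sigma_{Q^*}(\Sigma'),\Sigma')/(1-\kappa)$, which does not depend on $L$. Skinning maps fix geodesic boundary structures, so \eqref{Eq:Gluing} gives
\begin{align*}
d_0&\le\eta+\kappa d_1,\\
d_1&\le\max\{\eta+\kappa_Nd_0,\ \kappa d_2\},\\
d_l&\le\max\{\kappa d_{l-1},\ \kappa d_{l+1}\}\qquad(1<l<L),\\
d_L&\le\max\{\kappa d_{L-1},\ \kappa d_L+(1-\kappa)D\}.
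\end{align*}
The last line implies $d_L\le\max\{\kappa d_{L-1},D\}$. Substitute the bounds for $d_1,\dots,d_L$ repeatedly into one another. Each step to a neighbouring index gains a factor $\kappa$, and it takes $L-1$ steps to get from $1$ to $L$. Hence
\[ d_1\le\max\{\eta+\kappa_Nd_0,\ \kappa^{L-1}D\}. \]
Choose $L$ with $\kappa^{L-1}D\le\eta$. Then $d_0\le2\eta/(1-\kappa_N)$.

Now let $\eta\to0$. We obtain rigid blocks $W_i$ whose groups $G_i$ contain deformations $H_i=\psi_iH\psi_i^{-1}$ of the group $H$ of $N$. Here the $\psi_i$ are quasiconformal and converge to the identity. So a compact subset of $\interior N$ embeds in the interior of the convex core of $\HH^3/H_i$, with distortion tending to one. It remains to check that it is still embedded after projecting to $W_i$.

If not, there are $g_i\in G_i-H_i$ with a subsequence converging to an isometry $g$, such that $g\,CH(\Lambda)$ meets the interior of $CH(\Lambda)$. Here $\Lambda$ is the limit set of $H$. The set $g_i\psi_i(\Lambda)$ lies in $\psi_i(\ol{\Delta_i})$ for some component $\Delta_i$ of $\Omega(H)$. These components are disjoint round discs, and the diameters of the $\Delta_i$ are bounded below. So we may assume that $\Delta_i=\Delta$ is constant, and then $g\Lambda\subset\ol\Delta$. Thus $g\,CH(\Lambda)$ lies in the half-space over $\Delta$. This half-space misses the interior of $CH(\Lambda)$, a contradiction.
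\end{proof}

\subsection{Building link complements}

A rigid block has many cusps that we do not want. We will remove them using two standard surgeries. If a knot bounds a disc, perform $1/m$ surgery on it. If two knots cobound an annulus, perform $1/m$ and $-1/m$ surgery on them, in the framing given by the annulus. We call either operation \emph{twisting $m$ times} along the surface. In both cases, the result is homeomorphic to the original manifold by a map that is the identity outside a neighbourhood of the surface. Cancelling twists have been used in this way to control topology in \cite{BD,KP}.

\begin{proposition}\label{Prop:Link}
Let $W$ be a rigid block, and suppose $\ol W$ has an $\calE$-admissible embedding in $S^3$. Then there is a hyperbolic link $K\cup K'\cup J\subset S^3$, whose complement contains $W$ isometrically, such that the following hold.
\begin{enumerate}
\item The link $K$ has $|\calE|$ components.
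\item The cusps of $K'$ are the torus cusps of $W$ not in $\calE$. Their meridians are those of the given embedding.
\item For each $m\in\ZZ$ there is a tuple of slopes on $J$ along which surgery gives $S^3$. On each component of $J$, these slopes are distinct for distinct $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S_1,\dots,S_k$ be as in Definition~\ref{Def:Admissible}, and write $X_j=X_{S_j}$. The cusp curves form a pants decomposition of each large component. We work in stages $0,1,\dots,k$. Stage $j$ produces a disjoint union $A_j$ of annuli and discs, which misses $X_{j+1}\cup\dots\cup X_k$. Its boundary is a link $J_j$, and $J_j\subset X_j$ for $j\ge1$.

\smallskip
\emph{Stage $0$.} For each torus $T$, put the core of $X_T$ in $K$ if $T\in\calE$, and in $K'$ otherwise. For each large $S\in\calE$, push every cusp curve $p\subset S$ slightly into $X_S$, obtaining a curve $p^+$. Let $A_0$ be the union of the annuli between the curves $p$ and $p^+$. By Theorem~\ref{Thm:Myers}, there is a knot $K_S\subset X_S$ such that the exterior in $X_S$ of $K_S$ and the curves $p^+$ is excellent. Put $K_S$ in $K$. This knot is allowed to cross $A_0$.

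\smallskip
\emph{Stage $j\ge1$.} Let $c\subset S_j$ be a cusp curve bounding a disc $D$ as in Definition~\ref{Def:Admissible}. Thicken $D$ to a handle $h=D\times[-1,1]$. We arrange that $h$ misses $X_{j+1},\dots,X_k$, and meets $X_j$ in an annulus about $c$ that misses the other cusp curves. Put $X^+=X_j\cup h$. As before, push each cusp curve $p\ne c$ of $S_j$ along an annulus to a curve $p^+$ in $X_j$.

Since $c$ is essential and $S_j$ is large, $\bdy X^+$ contains no sphere. Apply Theorem~\ref{Thm:Myers} to the core arc of $h$, in the exterior of the curves $p^+$ in $X^+$. We obtain an arc with a regular neighbourhood $h'$ that has the same end discs $D\times\{\pm1\}$ as $h$. The exterior of $h'$ and the curves $p^+$ in $X^+$ is excellent.

The manifold $S^3-\interior X_j$ is the union of $S^3-\interior X^+$ and $h$. Re-embed it in $S^3$, using the identity on the first piece and a homeomorphism $h\to h'$ on the second. This carries along $\ol W$, all the other regions $X_S$, and all links and surfaces from earlier stages. We keep the same names for their images. The new region $X_j$ is the closure of $X^+-h'$.

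Choose the homeomorphism so that the image of $D$ lies near one end of $h'$. It then misses the annuli between the curves $p$ and $p^+$, which we leave in place. Let $A_j$ be the union of this disc and these annuli. Then $A_j$ lies in $X^+$, so it misses $X_{j+1},\dots,X_k$. Those regions and their cusp curves have not moved, so the discs needed at later stages still exist.

\smallskip
After the last stage, put $J=J_0\cup\dots\cup J_k$. For every large $S$, the exterior in $X_S$ of the link components in its interior is excellent. The components on $S$ form a pants decomposition. By Theorem~\ref{Thm:Thurston}(1), the part of the link complement lying in $X_S$ is a rigid block. Hence $S^3-(K\cup K'\cup J)$ is obtained by gluing rigid blocks to $W$. It is therefore hyperbolic and contains $W$ isometrically. Properties (1) and (2) hold by construction.

For (3), take the slopes that twist $m$ times along every component of every $A_j$. The surface $A_0$ misses $J_1\cup\dots\cup J_k$. So surgery on $J_0$ returns $S^3$, leaving that link and its slopes unchanged. In the same way $A_1$ misses $J_2\cup\dots\cup J_k$, and so on. Thus surgery on all of $J$ gives $S^3$.
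\end{proof}

\subsection{Showing geometric convergence}

\begin{proof}[Proof of sufficiency in Theorem~\ref{Thm:Main}]
Assume $(*)$, and let $B\subset M$ be compact and $\epsilon>0$. Take $W$ from Proposition~\ref{Prop:Rigid}. Choose $\delta>0$ so that the ball of radius $\delta$ about each point in the image of $B$ is embedded in $\interior W$. Let $L_0$ be given by Theorem~\ref{Thm:Drill}.

By $(*)$, there is an $\calE$-admissible embedding of $\ol M$ for which the meridians of the tori not in $\calE$ have total normalised length greater than $2L_0$, measured in $W$. Extend it to $\ol W$ by running each 1-handle through the region $X_S$ adjacent to its feet. The regions $X_S$ only shrink, and the cusp curves of $M$ are cusp curves of $W$. So the extended embedding is $\calE$-admissible.

Apply Proposition~\ref{Prop:Link}. Fill $K'$ along its meridians, and fill $J$ along the $m$-th tuple of slopes. The result is the complement of a link in $S^3$ with $|\calE|$ components. For large $m$, the filling slopes have total normalised length greater than $L_0$. By Theorem~\ref{Thm:Drill}, this link complement is hyperbolic and contains a $(1+\epsilon)^2$-bilipschitz copy of $B$. Now let $B$ exhaust $M$ and let $\epsilon\to0$.
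\end{proof}

\section{Finding the discs}\label{Sec:Discs}

We turn to the converse. In a link complement close to $M$, the region beyond a geometrically finite end has a very wide collar. We first show that such a region can lie in $S^3$ only if one of its cusps dies in the fundamental group of its complement.

\subsection{Planar surfaces}

Let $\ol X\subset S^3$ be a nonempty compact 3-manifold with boundary, and let $V$ be the closure of its complement. Let $A\subset\bdy\ol X$ be a possibly empty union of disjoint simple closed curves. Put $X=\ol X-A$ and $F=\bdy\ol X-A$.

\begin{proposition}\label{Prop:Planar}
Let $0<\delta\le1$. Suppose $X$ has a complete, locally $\mathrm{CAT}(-1)$ metric with the following properties.
\begin{enumerate}
\item The boundary $F$ is locally convex, and is a hyperbolic surface of finite area.
\item The curves of $A$ have disjoint deleted neighbourhoods, called \emph{cusps}. Each is isometric to the quotient by $x\mapsto x+1$ of a region $\{0\le y\le w,\ t\ge10\}$ in upper half-space.
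\item Each closed geodesic of $F$ that misses the cusps has length at least $\delta$.
\item Each path in $X$ of length at most $2\arcsinh(3\pi/\delta)$, starting on $F$ outside the cusps and ending on $F$, is homotopic into $F$ fixing its endpoints.
\end{enumerate}
Then a nonzero power of some curve of $A$ is null-homotopic in $V$.
\end{proposition}

\begin{proof}
Suppose not. We find a planar surface in $X$ and estimate its area, following the strategy of \cite{Agol,Lackenby,PS}.

\smallskip
\emph{Step 1: a minimal diagram.} A \emph{diagram} is a map $f\colon(P,\bdy P)\to(\ol X,\bdy\ol X)$ of a compact connected planar surface, such that exactly one boundary curve is not null-homotopic in $V$. Call that curve \emph{special}.

Diagrams exist. Since $\bdy V$ has positive genus, it contains a loop that is nontrivial in $H_1(V)$. This loop bounds a singular disc in $S^3$, which we make transverse to $\bdy V$. Among the curves in the preimage of $\bdy V$, choose an innermost one that is not null-homotopic in $V$. The region just inside it has all its other boundary curves null-homotopic in $V$. This region cannot map to $V$, so it is a diagram.

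Make $f|_{\bdy P}$ transverse to $A$, and call the points of $\bdy P$ mapping to $A$ \emph{crossings}. Let $b$ be the number of boundary curves and $s$ the number of crossings. Choose a diagram minimising $(b,s)$ lexicographically. We claim that the following holds for every properly embedded arc $\alpha\subset P$ whose endpoints are not crossings.
\begin{itemize}
\item[$(\dagger)$] If $f(\alpha)$ is homotopic into $\bdy\ol X$ fixing its endpoints, then $\alpha$ cuts off a disc. If it is homotopic into $F$, then $\alpha$ cuts off a disc with no crossings.
\end{itemize}
To see this, homotope $f$ so that $\alpha$ maps to $\bdy\ol X$ or to $F$ respectively, and cut along $\alpha$. If $\alpha$ joins different boundary curves, we obtain a diagram with smaller $b$. Otherwise we obtain surfaces $P_1,P_2$, with new boundary curves $a_1,a_2$ whose product is the old one. At least one of these surfaces is a diagram. This is clear if the old curve was special. If not, we may assume the special curve lies in $P_1$. Then $P_1$ is a diagram if $a_2$ is null-homotopic in $V$, and $P_2$ is a diagram otherwise.

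If neither piece is a disc, then both have smaller $b$. In the second case of $(\dagger)$ we also have $s_1+s_2=s$. So there both pieces have smaller $(b,s)$, unless one is a disc with no crossings. This proves $(\dagger)$.

\smallskip
\emph{Step 2: straightening the boundary.} By minimality, no boundary curve is null-homotopic in $\bdy\ol X$, since it could be capped off. Likewise, no arc between consecutive crossings is homotopic in $F$ into a cusp. Each such arc therefore straightens to a bi-infinite geodesic of $F$. A boundary curve with no crossings either straightens to a closed geodesic of $F$, or is homotopic to a nonzero power of a curve of $A$. By our supposition, only the special curve can be of the last kind. Call the closed and bi-infinite geodesics \emph{sides}, and let $q$ be their number. Then $b\le q+1$ and $s\le q$, so
\begin{equation}\label{Eq:Count}
2b-4+s<3q .
\end{equation}

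Let $\widetilde X$ be the universal cover of the component of $X$ containing the diagram. It is a $\mathrm{CAT}(-1)$ space. The components of its boundary are disjoint convex copies of $\HH^2$, which we call \emph{planes}. By convexity, the two walls of a lifted cusp lie in different planes.

We check that $2b-4+s>0$. The case $(b,s)=(1,0)$ is impossible because $F$ is $\pi_1$-injective. The case $(1,1)$ would put both walls of a lifted cusp in one plane. The case $(1,2)$ would give geodesics in different planes with the same endpoints. In the case $(2,0)$, one boundary curve is a closed geodesic. Its deck transformation preserves the planes at both ends of a lifted spanning arc, so both planes contain its axis. They are then equal, contradicting $(\dagger)$.

\smallskip
\emph{Step 3: straightening the surface.} Regard each crossing, and each boundary curve without crossings, as an ideal vertex. Choose an ideal triangulation of $P$ with these vertices, having the bi-infinite sides as boundary edges. It has $2b-4+s$ triangles. Each lifted vertex determines a point of $\bdy_\infty\widetilde X$. For a closed side, oriented once and for all, this is the forward endpoint of its axis. For any other vertex, it is the point at the top of a lifted cusp.

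The two ends of an interior edge determine different points. Suppose first that they determine the same axis endpoint. The two axes are then asymptotic, so they lie in the same plane by (4). This contradicts $(\dagger)$. An axis is never asymptotic to a ray going out a cusp, so the remaining possibility is that both ends lie in one lifted cusp. Slide both ends along $\bdy P$ to the same wall of that cusp, or, if an end lies on the special curve, first move that curve to this wall. The resulting arc is homotopic into $F$, and any disc it cuts off contains a crossing. This again contradicts $(\dagger)$.

Each triangle thus determines an ideal geodesic triangle in $\widetilde X$. Reshetnyak's theorem~\cite{Reshetnyak} fills a finite triangle in a $\mathrm{CAT}(-1)$ space by a $1$-Lipschitz map from its comparison triangle, isometric on each edge. Taking a limit gives the same for ideal triangles. Glue these hyperbolic ideal triangles as their maps dictate, and complete. As in the usual construction of pleated surfaces, the triangles spiral onto a geodesic boundary curve at each closed side.

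We obtain a complete hyperbolic surface $P'$ with geodesic boundary, a spike at each crossing, and at most one cusp. It has area $\pi(2b-4+s)$. It carries a $1$-Lipschitz map to $X$ in the homotopy class of $f$, which parametrises the sides by arc length.

\smallskip
\emph{Step 4: area.} For $x\in\bdy P'$, let $t(x)$ be the time for which the perpendicular geodesic from $x$ remains a shortest path to $\bdy P'$. These perpendicular segments have disjoint interiors. By \eqref{Eq:Count},
\[ \int_{\bdy P'}\sinh t(x)\,dx\ \le\ \operatorname{area}(P')\ <\ 3\pi q . \]
Every side has length at least $\delta$ outside the cusps. This is (3) if the side misses the cusps. Otherwise it crosses the collar in $F$ between horocycles of lengths $1/10$ and $1$, which has width $\log10>1$. So there is a point $x$, mapping outside the cusps, with $\sinh t(x)<3\pi/\delta$.

From the far end of the segment at $x$ there is a second shortest path to $\bdy P'$. The two paths form an embedded arc $\alpha$ of length $2t(x)$. A point of $\HH^2$ has only one shortest path to a given geodesic, so a lift of $\alpha$ joins different boundary geodesics. Hence $\alpha$ does not cut off a disc with no crossings. But its image is homotopic into $F$ by (4). This contradicts $(\dagger)$.
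\end{proof}

\subsection{Embedding the convex core}

Let $M=\HH^3/\Gamma$ be geometrically finite, and suppose that hyperbolic link complements $M_i=S^3-K_i$ converge geometrically to $M$. To apply Proposition~\ref{Prop:Planar}, we first arrange that the cusps of $M$ are also cusps in the approximating manifolds.

For large $i$, each cusp of $M$ determines a component of the thin part of $M_i$. This component contains points whose injectivity radius tends to zero. It is therefore a cusp, or a tube whose core has length tending to zero. Let $Z_i$ be the union of these cores, and put $M_i'=M_i-Z_i$. By Theorem~\ref{Thm:Drill}, the hyperbolic manifolds $M_i'$ also converge to $M$.

The induced homomorphisms $\rho_i\colon\Gamma\to\pi_1(M_i')$ take parabolics to parabolics. By Theorem~\ref{Thm:Marden}, the manifolds $N_i=\HH^3/\rho_i(\Gamma)$ are quasiconformal deformations of $M$, with dilatation tending to one. Let $C_i$ be the convex core of $N_i$, and let $B_i(R)\subset N_i$ be the ball of radius $R$ about the basepoint.

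\begin{lemma}\label{Lem:Core}
For every $R$, the covering $N_i\to M_i'$ is injective on $C_i\cup B_i(R)$ for all large $i$.
\end{lemma}

\begin{proof}
The covering is eventually injective on a ball of any fixed radius, since bounded sequences in $\pi_1(M_i')$ eventually lie in $\rho_i(\Gamma)$.

Choose cusp neighbourhoods of $N_i$ of a small fixed size, so that $C_i$ meets each in a union of vertical rays. The rest of $C_i$ lies in a ball of bounded radius, which we may assume is $B_i(R)$. The injectivity radius of $M_i'$ is bounded below on the image of this ball. So a point of $C_i$ with the same image as a point of $B_i(R)$ lies at bounded depth in the cusps. Both points then lie in a larger ball of fixed radius, and are equal.

Finally, suppose two distinct points of $C_i$ in the cusp neighbourhoods have the same image. By the Margulis lemma, the vertical lines through them have the same image. Move both points down these lines until one leaves its cusp neighbourhood. This reduces to the previous case.
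\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{Thm:Main}]
Suppose each $K_i$ has at most $n$ components. First suppose the convex core of $M$ has empty interior. Then $\ol M$ is an interval bundle, and it embeds in $S^3$ by geometric convergence. Either $\bdy\ol M$ is connected, or $M$ is Fuchsian with two convex cocompact ends. In the second case $n\ge2$ by \cite[Theorem~1.3]{PS}. In both cases, we take $\calE$ to consist of all boundary components. From now on, assume that the convex core has nonempty interior.

By Lemma~\ref{Lem:Core}, truncating $C_i$ gives an embedding $\ol M\to M_i'\subset S^3$. Let $\calE$ be the set of boundary components $S$ for which $X_S$ contains a component of $K_i$. Then $1\le|\calE|\le n$, and after passing to a subsequence $\calE$ does not depend on $i$. We will use the following fact: a fixed nontrivial element of $\Gamma$ is nontrivial in $\pi_1(M_i)$ for large $i$. This holds because the homomorphisms of Section~\ref{Sec:Convergence} converge to the inclusion.

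Each torus $T\subset\bdy\ol M$ bounds a cusp of $M_i'$, so $X_T$ is a solid torus. If $T\notin\calE$, then its meridian is trivial in $\pi_1(M_i)$. Each slope on $T$ is therefore the meridian for only finitely many $i$. Pass to a further subsequence so that the meridians are distinct.

It remains to order the large components not in $\calE$. Let $\calS$ be any nonempty set of these components, and put
\[ V_0=S^3-\interior\bigcup_{S\in\calS}X_S . \]
We claim that, for large $i$, some cusp curve on a member of $\calS$ is null-homotopic in $V_0$. By Dehn's lemma, that curve bounds a properly embedded disc in $V_0$. Applying the claim to all the large components not in $\calE$ then gives $S_1$. Applying it to the remaining ones gives $S_2$, and so on. Thus the claim finishes the proof.

Let $X$ be the part of $M_i'-\interior C_i$ lying beyond the members of $\calS$, with its path metric. Its boundary $F$ is a union of components of $\bdy C_i$. We verify the hypotheses of Proposition~\ref{Prop:Planar}.

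The closure of the complement of the convex hull of a subset of $\bdy_\infty\HH^3$ is locally $\mathrm{CAT}(-1)$, by a result of Purcell and Souto~\cite{PS}. So $X$ is locally $\mathrm{CAT}(-1)$. The nearest point retraction to $F$ does not increase lengths, so $F$ is locally convex. This gives (1).

The cusps of $M_i'$ meeting $X$ surround components of $Z_i$. The core $C_i$ meets each of them in one or more disjoint vertical slabs, which must be parallel. Cut each cusp at the height where these slabs have circumference $1/10$. The regions between the slabs are the cusps required in (2).

The convex hulls of the groups $\rho_i(\Gamma)$ converge to that of $\Gamma$, which has nonempty interior. Radial projection from interior points shows that their boundaries are locally uniformly bilipschitz to its boundary. The part of $F$ outside the cusps stays within bounded distance of the basepoint. So (3) holds with $\delta$ independent of $i$.

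A path as in (4) has bounded length, and so lifts to a ball $B_i(R)$ with $R$ independent of $i$. By Lemma~\ref{Lem:Core}, the lift has both endpoints on $\bdy C_i$ and misses the interior of $C_i$. The nearest point retraction homotopes it into $\bdy C_i$ within a larger ball of fixed radius. By Lemma~\ref{Lem:Core} again, this homotopy projects into $X$ for large $i$. This gives (4).

Let $\ol X\subset S^3$ be the truncation of $X$, and let $A$ consist of the cores of its cusp annuli. Each curve of $A$ is parallel, on a cusp torus of $M_i'$, to a cusp curve on a member of $\calS$. The closure $V$ of the complement of $\ol X$ is the union of $V_0$ and solid tori about components of $Z_i$. These solid tori are attached to $V_0$ along annular neighbourhoods of the cusp curves.

Suppose none of these cusp curves is null-homotopic in $V_0$. Fundamental groups of compact 3-manifolds in $S^3$ are torsion-free, so each curve has infinite order in $\pi_1(V_0)$. Each is also nontrivial in its solid torus, since it is nontrivial in $\pi_1(M_i)$. So the gluing annuli are $\pi_1$-injective on both sides, and $\pi_1(V_0)$ injects into $\pi_1(V)$. Every curve of $A$ then has infinite order in $\pi_1(V)$. This contradicts Proposition~\ref{Prop:Planar} and proves the claim.
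\end{proof}

\section{Consequences}\label{Sec:Consequences}

Corollary~\ref{Cor:QC} holds because a quasiconformal deformation preserves the pared manifold, and condition $(*)$ depends on nothing else.

\begin{proof}[Proof of Corollary~\ref{Cor:Surface}]
A quasi-Fuchsian manifold has two large boundary components and no cusp curves, so it fails $(*)$ whenever $|\calE|=1$. If $M$ has no cusps and is not quasi-Fuchsian, then it has a degenerate end, and is a limit by~\cite{PS}.

Now suppose $M$ has a cusp. By the strong form of the density theorem~\cite{NS,Ohshika}, $M$ is a geometric limit of geometrically finite manifolds with the same pared manifold. So we may assume $M$ is geometrically finite, with $\ol M=S\times[0,1]$ and a cusp curve $c\times\{1\}$. Every essential simple closed curve on $S$ can be taken to a meridian of a handlebody. Hence we may embed $\ol M$ as a neighbourhood of a Heegaard surface of $S^3$ so that $c\times\{0\}$ bounds a disc in $X_{S\times\{0\}}$. Extending this disc by $c\times[0,1]$ shows that the embedding is admissible for $\calE=\{S\times\{0\}\}$.
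\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Examples}]
Take $k$ geometrically finite structures on $S\times[0,1]$, each with one cusp curve on $S\times\{1\}$. Klein combination gives a geometrically finite structure on their boundary connected sum along the surfaces $S\times\{0\}$. It has $k+1$ infinite volume ends. Embed the summands in disjoint balls as in the previous proof, with $S\times\{0\}$ facing outwards, and join them by tubes missing the discs. This embedding is admissible when $\calE$ consists of the outer boundary component. This proves the first statement.

For the second, start with a cocompact Fuchsian group. In a fundamental domain on each side of its limit circle, choose two small tangent discs and pair them by a parabolic. Klein combination gives a geometrically finite manifold $M$. Here $\ol M$ is $S\times[0,1]$ with one 1-handle attached to each side, so it embeds in $S^3$. Each boundary component $S'$ carries exactly one cusp curve, which crosses the cocore of the handle on that side once.

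For any embedding, this cocore is properly embedded in $S^3-\interior X_{S'}$. So the cusp curve is homologically nontrivial in that manifold and bounds no disc there. Thus no embedding is $\calE$-admissible with $|\calE|=1$.
\end{proof}

\end{document}
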